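\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Subcubic Graphs and Short Subdivisions with No\\
Bounded-Degree Ramsey Graph of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is Ramsey for a graph $H$ if every $2$-coloring of the edges of $G$ contains a monochromatic copy of $H$. Long subdivisions of bounded degree graphs have Ramsey graphs of linear size and bounded degree. It is an open problem whether every bounded degree graph has a Ramsey graph of bounded degree when the size is unrestricted. We prove that polynomial size does not suffice. More precisely, for every large $n$ there is an $n$-vertex graph $H$ of maximum degree $3$ such that every Ramsey graph for $H$ of maximum degree $d$ has at least
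$n^{c\log n/(\log^3 d\,\log\log n)}$ vertices, where $c>0$ is an absolute constant. For bounded $d$, the bound remains superpolynomial when the edges of $H$ are replaced by paths of length up to $(\log n)^{1/3-o(1)}$. The result also holds for vertex colorings. The coloring in the proof is random, and we analyze it with a fixed point theorem on a product of trees.
\end{abstract}

\section{Introduction}

Let $G$ and $H$ be graphs and let $k$ be a positive integer. We write $G\longrightarrow(H)_k$, and call $G$ a \emph{$k$-Ramsey graph} for $H$, if each coloring of $E(G)$ with $k$ colors has a color class containing a copy of $H$. The \emph{size-Ramsey number}, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, is
\[
\widehat R(H,k)=\min\{e(G): G\longrightarrow(H)_k\}.
\]
It is linear in the order of $H$ for paths~\cite{Beck1}, bounded degree trees~\cite{FP} and cycles~\cite{HKL}. Beck~\cite{Beck2} asked whether this is so for all graphs of bounded degree. R\"odl and Szemer\'edi~\cite{RS} showed that it is not, and Tikhomirov~\cite{Tik} found $n$-vertex graphs of maximum degree $3$ with size-Ramsey number at least $cne^{c\sqrt{\log n}}$. See~\cite{Conlon} for a recent account.

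Subdividing the edges many times restores linearity. For $\sigma:E(H)\to\mathbb N$, let $H^\sigma$ be the subdivision of $H$ in which each edge $e$ becomes a path of length $\sigma(e)$. Pak~\cite{Pak} conjectured that $\widehat R(H^\sigma,k)$ is linear whenever $H$ has bounded degree and every $\sigma(e)$ is at least a large multiple of $\log v(H^\sigma)$. This was proved by Dragani\'c, Krivelevich and Nenadov~\cite{DKN}. Javadi, Kohayakawa and Miralaei~\cite{JKM} proved the induced version, with explicit constants.

The Ramsey graphs in~\cite{JKM} have bounded maximum degree, and this is typical of linear bounds. Suppose that $H$ has $n$ vertices, none of them isolated, and maximum degree $\Delta$, and that $G\longrightarrow(H)_{k+1}$ with $e(G)\le Cn$. The vertices of degree more than $4C\Delta$ in $G$ are too few to cover the edges of a copy of $H$. We may spend one color on the edges meeting them, so deleting them leaves a $k$-Ramsey graph for $H$.

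It is therefore natural to ask whether bounded degree can always be achieved if we give up linear size. The \emph{degree Ramsey number}
\[
R_\Delta(H,k)=\min\{\Delta(G): G\longrightarrow(H)_k\}
\]
goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} and was studied systematically by Kinnersley, Milans and West~\cite{KMW}. The main question about it is the following (see also~\cite{CFS,CM}).

\begin{question}[Horn, Milans and R\"odl~\cite{HMR}]\label{q:main}
Is $R_\Delta(H,k)$ bounded by a function of $\Delta(H)$ and $k$?
\end{question}

The answer is positive for cycles~\cite{JMW} and for bounded blowups of trees~\cite{HMR}, and hence for graphs of bounded treewidth. Collado and Mubayi~\cite{CM} recently posed the same question for vertex colorings, and showed that a graph of bounded degree can always force a monochromatic subdivision of $H$. The closest results in the negative direction are those of~\cite{RS,Tik}. In their colorings, one color class misses $H$ because it is too small, and so they say nothing about graphs $G$ with more than about $n^2$ vertices.

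In this paper, we answer Question~\ref{q:main} in the negative for Ramsey graphs of polynomial size, already for two colors and maximum degree three.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every sufficiently large $n$, there is an $n$-vertex graph $H_n$ of maximum degree $3$ with the following property. If $G\longrightarrow(H_n)_2$, then
\[
\log v(G)\ \ge\ \frac{c\,\log^2 n}{(\log\Delta(G))^3\,\log\log n}.
\]
\end{theorem}

Thus a Ramsey graph of bounded degree for $H_n$, if there is one, has $n^{\Omega(\log n/\log\log n)}$ vertices. Also, a Ramsey graph of polynomial size for $H_n$ has a vertex of degree at least $\exp\big((\log n)^{1/3-o(1)}\big)$. With no restriction on the degree, $O(n)$ vertices are enough~\cite{CRST}.

Theorem~\ref{thm:main} is the case $s=1$ of the next result.

\begin{theorem}\label{thm:subd}
The constant $c$ and the graphs $H_n$ can be chosen so that the following holds. Let $s$ be a positive integer and let $\sigma(e)\le s$ for every $e\in E(H_n)$. If $G\longrightarrow(H_n^\sigma)_2$, then
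\[
\log v(G)\ \ge\ \frac{c\,\log^2 n}{(s\log\Delta(G))^3\,\log\log n}.
\]
\end{theorem}

So the smallest bounded degree Ramsey graph has linear size for the long subdivisions of~\cite{DKN,JKM}, while for lengths up to $(\log n)^{1/3-\varepsilon}$ it need not even have polynomial size. We do not settle Question~\ref{q:main} for graphs $G$ of unrestricted size, and we do not improve the lower bound of~\cite{Tik} on size-Ramsey numbers.

Our proof starts from the method of R\"odl and Szemer\'edi, in the form given to it by Tikhomirov. By attaching small random graphs to the vertices of a graph, we ensure that each vertex of $G$ can be the image of only a few of them. We call these its \emph{roles}. We then look for a set $Z\subseteq V(G)$ that meets every copy of $H$ but contains none. The set of all vertices with one fixed role meets every copy. However, it may also contain a copy, as it does when $G=H\mathbin{\square}H$.

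The new idea is to let the chosen role vary over $G$. Our graph $H$ has two parts, one built from a binary tree and one from a product of trees. We pick a few random leaves of the binary tree, called \emph{beacons}. A vertex $v\in V(G)$ looks at the beacons that occur as roles near it, and uses them as a random seed to select a sparse set of vertices of the product. It joins $Z$ if one of its own roles is selected. A fixed point theorem shows that every copy of the product meets $Z$. On the other hand, a copy of the binary tree passes through many independent seeds, and so it leaves $Z$.

Fixed point theorems have long been used to find monochromatic structures, as in the game of Hex~\cite{Gale}. Here one is used to destroy them. Lemma~\ref{lem:coincidence} may be seen as a higher-dimensional form of the Helly argument for brambles~\cite{ST}. The staggered thresholds in its proof are a standard device of dimension theory (see~\cite{Ostrand}).

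\subsection*{Conventions and notation}
All graphs are finite, all logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. The order, size and maximum degree of $G$ are $v(G)$, $e(G)$ and $\Delta(G)$. An \emph{embedding} is an injective homomorphism. We write $B_G(v,\rho)$, or just $B(v,\rho)$, for the set of vertices at distance at most $\rho$ from $v$. If $\Delta(G)\le d$ and $d\ge2$, then $|B(v,\rho)|\le d^{\rho+1}$. Two vertices $v,v'$ have the same \emph{$\rho$-type} if some isomorphism from $G[B(v,\rho)]$ to $G[B(v',\rho)]$ maps $v$ to $v'$. The number of $\rho$-types in $G$ is at most $v(G)$.

The complete rooted binary tree of height $b$ is denoted by $T_b$; it has $2^b$ leaves. The Cartesian power $T_b^{\square m}$ has as vertices the tuples $y=(y_1,\dots,y_m)$ of vertices of $T_b$. Two tuples are adjacent if they are adjacent in one coordinate and equal in all others.

\section{Tools}

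We need two lemmas, one topological and one probabilistic. The first rests on the following consequence of the Lefschetz fixed point theorem (see~\cite[Section~2.C]{Hatcher}).

\begin{theorem}\label{thm:fixed}
Every continuous map from a contractible finite simplicial complex to itself has a fixed point.
\end{theorem}

Let $|T_b|$ be the metric tree obtained by regarding each edge of $T_b$ as a unit interval. The space $|T_b|^m$ is contractible and has a finite triangulation, so Theorem~\ref{thm:fixed} applies to it. A \emph{cube} of $|T_b|^m$ is a product of $m$ factors, each a vertex or a closed edge. The corners of a cube are vertices of $T_b^{\square m}$ at pairwise distance at most $m$.

\begin{lemma}\label{lem:coincidence}
Let $b,D\ge1$ be integers, let $Q=T_b^{\square 2D}$, and let $W$ be a nonempty finite set. For each $j\in[2D]$ and $X\subseteq W$, let $z_j(X)$ be a leaf of $T_b$. Suppose that each $y\in V(Q)$ is assigned sets $A^-_y,A^+_y\subseteq W$ such that
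\begin{itemize}
\item $|A^+_y|\le D$ for every $y$, and
\item $A^-_{y'}\subseteq A^+_{y}$ whenever $y$ and $y'$ are at distance at most $4D$ in $Q$.
\end{itemize}
Then there are a vertex $y\in V(Q)$ and a chain $A^+_y\supseteq X_1\supseteq\dots\supseteq X_{2D}\supseteq A^-_y$ such that $y_j=z_j(X_j)$ for at least $D$ indices $j\in[2D]$.
\end{lemma}

\begin{proof}
We define continuous maps $g:|T_b|^{2D}\to[0,1]^W$ and $\psi:[0,1]^W\to|T_b|^{2D}$, and consider a fixed point of $\psi\circ g$.

For $y\in V(Q)$, let $A_y$ be the union of the sets $A^-_{y'}$ over $y'\in B_Q(y,2D)$. By the second assumption,
\begin{equation}\label{eq:sandwich}
A^-_y\subseteq A_{y'}\subseteq A^+_y\qquad\text{for all }y'\in B_Q(y,2D).
\end{equation}
Let $g(y)$ be the indicator vector of $A_y$, and extend $g$ to each cube by multilinear interpolation. These extensions agree on common faces, so $g$ is continuous.

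For $j\in[2D]$, put $\theta_j=(2j-1)/(4D)$. For $\kappa\in[0,1]^W$, define
\[
X_j(\kappa)=\{x\in W:\kappa_x>\theta_j\},\qquad
\mu_j(\kappa)=\min\Big\{1,\ 4D\min_{x\in W}|\kappa_x-\theta_j|\Big\}.
\]
Let $\psi_j(\kappa)$ be the point at distance $b\mu_j(\kappa)$ from the root of $|T_b|$ on the path to the leaf $z_j(X_j(\kappa))$. The function $\mu_j$ is continuous. If $\mu_j(\kappa)>0$, then $X_j$ is constant in a neighborhood of $\kappa$. If $\mu_j(\kappa)=0$, then $\psi_j(\kappa)$ is the root, and $\psi_j(\kappa')$ tends to the root as $\kappa'\to\kappa$. Hence $\psi=(\psi_1,\dots,\psi_{2D})$ is continuous.

By Theorem~\ref{thm:fixed}, there is a point $p$ with $\psi(g(p))=p$. Let $y$ be a corner of the smallest cube containing $p$, and set $\kappa=g(p)$ and $X_j=X_j(\kappa)$. The vector $\kappa$ is a convex combination of the values of $g$ at the corners of this cube. So, by~\eqref{eq:sandwich}, we have $\kappa_x=1$ for $x\in A^-_y$ and $\kappa_x=0$ for $x\notin A^+_y$. Thus $A^+_y\supseteq X_1\supseteq\dots\supseteq X_{2D}\supseteq A^-_y$.

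Finally, $\mu_j(\kappa)<1$ only if some coordinate of $\kappa$ lies in the open interval $\big(\frac{j-1}{2D},\frac{j}{2D}\big)$. These $2D$ intervals are disjoint, and $\kappa$ has at most $D$ nonzero coordinates. Hence $\mu_j(\kappa)=1$ for at least $D$ indices $j$. For each of them, $p_j=z_j(X_j)$ is a vertex of $T_b$, and the minimality of the cube gives $y_j=p_j$.
\end{proof}

The next lemma is essentially due to Tikhomirov~\cite{Tik}, who modified a construction of R\"odl and Szemer\'edi~\cite{RS}. We include the argument, with the parameters that we need.

\begin{lemma}\label{lem:markers}
Let $\delta,r,h$ be positive integers with $r\ge3\delta+6$ and $\log h\le2^r$, and let $d=2^\delta$. There are rooted graphs $U_1,\dots,U_h$ such that the following hold.
\begin{itemize}
\item Each $U_i$ consists of $T_r$ and a path whose vertices are the leaves of $T_r$.
\item For every graph $G$ with $\Delta(G)\le d$ and every $v\in V(G)$, there are fewer than $d^{r+2}$ indices $i$ for which some embedding of $U_i$ in $G$ maps the root to $v$.
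\end{itemize}
\end{lemma}

\begin{proof}
Put $m=2^r$ and $t=d^{r+2}$. Form the graphs $U_i$ independently, each by ordering the $m$ leaves uniformly at random and joining consecutive leaves.

Fix a graph $F$ on the vertex set $[d^{r+1}]$ with $\Delta(F)\le d$. At most $d^{2m}$ embeddings of $T_r$ in $F$ map the root to vertex $1$. For each of them, there are at most $md^{m}$ orderings in which consecutive leaves have adjacent images. So the probability that $U_i$ has an embedding in $F$ mapping the root to $1$ is at most
\[
\frac{md^{3m}}{m!}\le\Big(\frac{2ed^3}{m}\Big)^m\le8^{-m},
\]
as $m\ge64d^3$.

A graph $F$ as above is determined by a list of $d$ vertices for each of its vertices, so there are at most $(d^{r+1})^t$ such graphs. Also, $h\le2^m$ and $d^{r+1}\le2^{r^2}\le2^m$. Hence the probability that some $F$ admits such embeddings for $t$ different indices is at most
\[
\big(h\,d^{r+1}\,8^{-m}\big)^t\le2^{-mt}<1.
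\]
Fix an outcome in which this does not happen. An embedding of $U_i$ in $G$ that maps the root to $v$ has its image in $B(v,r)$, which has at most $d^{r+1}$ vertices. The lemma follows.
\end{proof}

\section{Target graph}

Fix integers $\delta\ge1$ and $D\ge\max\{\delta,32\}$. The other parameters are given in Table~\ref{tbl:parameters}. Note that
\begin{equation}\label{eq:param}
r\ge9D\ge288,\qquad D^2\le(8D+4)^D\le2^r,\qquad 2^{bD}=d^{8a}.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
Parameter & Value & Meaning\\ \hline
$d$ & $2^\delta$ & bound on the degree of the host graph\\
$\ell$ & $\lceil\log(8D+4)\rceil$ & height of the connectors in the product\\
$r$ & $D\ell$ & height of the markers\\
$a$ & $100\delta r$ & height of the binary tree\\
$b$ & $800\delta^2\ell$ & height of the factors of the product
\end{tabular}
\caption{Parameters of the graph $H(\delta,D)$.}\label{tbl:parameters}
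\end{table}

Let $Q=T_b^{\square 2D}$, and let $S$ be the disjoint union of $T_a$ and $Q$. Then
\[
v(S)\le2^{a+1}+2^{2D(b+1)}\le2^{17a\delta}.
\]
We have $r\ge3\delta+6$ and $17a\delta\le1700r^3\le2^r$. So Lemma~\ref{lem:markers} provides a rooted graph $U_y$ for each $y\in V(S)$, which we call the \emph{marker} of $y$.

The graph $H=H(\delta,D)$ is constructed as follows. Take the markers to be disjoint, and identify each $y\in V(S)$ with the root of $U_y$. Join $y$ by an edge to the root of a new tree, the \emph{connector} of $y$. This is a copy of $T_2$ if $y\in V(T_a)$ and a copy of $T_\ell$ if $y\in V(Q)$. Finally, for each edge $yy'$ of $S$, join a leaf of the connector of $y$ to a leaf of the connector of $y'$, using each leaf at most once. There are enough leaves, since $\Delta(T_a)\le3$ and $\Delta(Q)\le6D\le2^\ell$.

The following properties are immediate from the construction.
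\begin{itemize}
\item[(P1)] $H$ has maximum degree $3$ and no isolated vertices, and $v(H)\le2^{r+2}v(S)\le2^{18a\delta}$.
\item[(P2)] Adjacent vertices of $T_a$ are at distance at most $7$ in $H$.
\item[(P3)] Adjacent vertices of $Q$ are at distance at most $2\ell+3\le3\ell$ in $H$.
\end{itemize}

\begin{definition}
A set $Z\subseteq V(G)$ \emph{splits} $H$ if, for every embedding $\phi$ of $H$ in $G$, there are vertices $x,y\in V(H)$ such that $\phi(y)\in Z$ and $B_G(\phi(x),1)\cap Z=\emptyset$.
\end{definition}

Our main technical result is as follows.

\begin{theorem}\label{thm:split}
Let $G$ be a graph with $\Delta(G)\le d$ in which the number of $8a$-types is less than $2^{aD/2}$. Then some set $Z\subseteq V(G)$ splits $H(\delta,D)$.
\end{theorem}

The next two sections prove Theorem~\ref{thm:split}. Throughout them, $G$ is a fixed graph satisfying its hypotheses.

\section{Auxiliary sets}

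A vertex $y\in V(S)$ is a \emph{role} of $v\in V(G)$ if some embedding of $U_y$ in $G$ maps the root to $v$. Let $\tau(v)$ be the set of roles of $v$, and let
\[
\tau_\rho(v)=\bigcup_{u\in B(v,\rho)}\tau(u).
\]

\begin{lemma}\label{lem:roles}
These sets have the following properties.
\begin{itemize}
\item[\rm(Q1)] $|\tau(v)|\le d^{r+2}$ for every $v\in V(G)$.
\item[\rm(Q2)] If $\phi$ is an embedding of $H$ in $G$, then $y\in\tau(\phi(y))$ for every $y\in V(S)$.
\item[\rm(Q3)] Let $f$ be an isomorphism from $G[B(v,8a)]$ to $G[B(v',8a)]$ with $f(v)=v'$. Then $\tau_\rho(u)=\tau_\rho(f(u))$ for all $u\in B(v,7a+1)$ and $0\le\rho\le12r+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Property (Q1) follows from Lemma~\ref{lem:markers}, and (Q2) follows by restricting $\phi$ to $U_y$. For (Q3), note that $\tau_\rho(u)$ is determined by the $(\rho+r)$-type of $u$. The map $f$ preserves the distance from the center, and $7a+1+\rho+r\le8a$. Hence all paths of length at most $\rho+r$ starting at $u$ or at $f(u)$ stay inside the respective balls. So $u$ and $f(u)$ have the same $(\rho+r)$-type.
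\end{proof}

We now choose the beacons, so that only a few of them occur near any vertex of $G$.

\begin{lemma}\label{lem:beacons}
There is a set $W$ of $D^2$ leaves of $T_a$ such that $|W\cap\tau_{12r+2}(v)|\le D$ for every $v\in V(G)$.
\end{lemma}

\begin{proof}
Choose $W$ uniformly at random among the sets of $D^2$ leaves of $T_a$. By (Q1), every vertex $v$ satisfies $|\tau_{12r+2}(v)|\le d^{12r+3}d^{r+2}\le d^{14r}$. So, by~\eqref{eq:param}, the probability that $W$ contains at least $D$ elements of $\tau_{12r+2}(v)$ is at most
\[
\binom{d^{14r}}{D}\Big(\frac{D^2}{2^a}\Big)^D\le\big(2^{15\delta r-a}\big)^D\le2^{-aD/2}.
\]
By (Q3), the set $\tau_{12r+2}(v)$ depends only on the $8a$-type of $v$. A union bound over the types completes the proof.
\end{proof}

Fix such a set $W$. For $v\in V(G)$, put
\[
A^-(v)=W\cap\tau_1(v),\qquad A^+(v)=W\cap\tau_{12r+1}(v),\qquad A^*(v)=W\cap\tau_{12r+2}(v).
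\]
Each of these sets has at most $D$ elements.

\section{Splitting sets}

For each $j\in[2D]$ and each $X\subseteq W$, choose a leaf $z_j(X)$ of $T_b$ uniformly at random, with all choices independent.

\begin{definition}
A vertex $v\in V(G)$ \emph{selects} a vertex $y\in V(Q)$ if there is a chain
\[
A^+(v)\supseteq X_1\supseteq\dots\supseteq X_{2D}\supseteq A^-(v)
\]
such that $y_j=z_j(X_j)$ for at least $D$ indices $j\in[2D]$. Let $Z$ be the set of vertices $v\in V(G)$ that select some $y\in\tau(v)\cap V(Q)$.
\end{definition}

Theorem~\ref{thm:split} follows at once from the next two lemmas.

\begin{lemma}\label{lem:meets}
For every outcome of the random choices and every embedding $\phi$ of $H$ in $G$, there is a vertex $y\in V(Q)$ with $\phi(y)\in Z$.
\end{lemma}

\begin{proof}
For $y\in V(Q)$, let $A^-_y=A^-(\phi(y))$ and $A^+_y=A^+(\phi(y))$. Then $|A^+_y|\le D$. Suppose that $y$ and $y'$ are at distance at most $4D$ in $Q$. By (P3), their images are at distance at most $12D\ell=12r$ in $G$. Thus $B(\phi(y'),1)\subseteq B(\phi(y),12r+1)$, and so $A^-_{y'}\subseteq A^+_y$.

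Lemma~\ref{lem:coincidence} now gives a vertex $y\in V(Q)$ that is selected by $\phi(y)$. By (Q2), $y$ is a role of $\phi(y)$. Hence $\phi(y)\in Z$.
\end{proof}

\begin{lemma}\label{lem:leaves}
With positive probability, for every embedding $\phi$ of $H$ in $G$ there is a beacon $x\in W$ with $B(\phi(x),1)\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
We first bound the probability that a given vertex $v$ lies in $Z$. A chain between $A^+(v)$ and $A^-(v)$ is determined by stating, for each element of $A^+(v)$, how many of the sets $X_j$ contain it. So there are at most $(2D+1)^D$ chains. For a fixed chain, the leaves $z_j(X_j)$, $j\in[2D]$, are independent. They agree with a fixed $y\in V(Q)$ in at least $D$ coordinates with probability at most $2^{2D}2^{-bD}$. By (Q1) and~\eqref{eq:param},
\begin{equation}\label{eq:Z}
\mathbb P(v\in Z)\le d^{r+2}(8D+4)^D\,2^{-bD}\le d^{2r+2-8a}.
\end{equation}

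A \emph{witness} at a vertex $v_0\in V(G)$ is a sequence $(x_1,v_1),\dots,(x_D,v_D)$ such that
\begin{itemize}
\item $v_i\in B(v_0,7a)$ and $x_i\in W\cap\tau(v_i)$ for every $i\in[D]$, and
\item $x_{i'}\notin A^*(v_i)$ whenever $1\le i<i'\le D$.
\end{itemize}
This notion does not depend on the random leaves. Call a witness \emph{bad} if, for every $i\in[D]$, the event $\mathcal E_i$ that $B(v_i,1)$ meets $Z$ occurs.

We claim that the events $\mathcal E_1,\dots,\mathcal E_D$ of a fixed witness are mutually independent. If $u\in B(v_i,1)$, then $x_i\in A^-(u)$ and $A^+(u)\subseteq A^*(v_i)$. So $\mathcal E_i$ is determined by the leaves $z_j(X)$ with $X$ in the family
\[
\mathcal X_i=\{X: x_i\in X\subseteq A^*(v_i)\}.
\]
For $i<i'$, every member of $\mathcal X_{i'}$ contains $x_{i'}$, and no member of $\mathcal X_i$ does. The families are therefore pairwise disjoint, which proves the claim.

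By~\eqref{eq:Z}, we have $\mathbb P(\mathcal E_i)\le d^{2r+4-8a}$. There are at most $(D^2d^{7a+1})^D\le(d^{7a+r+1})^D$ witnesses at $v_0$. Hence
\[
\mathbb P(\text{there is a bad witness at }v_0)\le\big(d^{3r+5-a}\big)^D\le2^{-aD/2}.
\]
Whether a vertex $u$ lies in $Z$ is determined by the random leaves and the sets $\tau(u)$, $A^-(u)$ and $A^+(u)$. So, by (Q3), if $v_0$ and $v_0'$ have the same $8a$-type, then there is a bad witness at $v_0$ exactly when there is one at $v_0'$. By a union bound over the types, with positive probability there is no bad witness at any vertex.

Fix such an outcome, and let $\phi$ be an embedding of $H$ in $G$. Let $v_0$ be the image of the root of $T_a$. For $i=1,\dots,D$ in turn, choose
\[
x_i\in W\setminus\big(A^*(v_1)\cup\dots\cup A^*(v_{i-1})\big)
\]
and put $v_i=\phi(x_i)$. This is possible because at most $(D-1)D$ of the $D^2$ beacons are excluded. By (P2) and (Q2), the resulting sequence is a witness at $v_0$. It is not bad, so $B(\phi(x_i),1)\cap Z=\emptyset$ for some $i$.
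\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:subd}}\label{sec:proof}

It is enough to prove Theorem~\ref{thm:subd}, and we do so with $c=10^{-10}$. Let $n$ be large and put $L=\log n$. For each integer $\delta\ge1$, let
\[
D_\delta=\Big\lfloor\frac{L}{10^4\delta^2\log L}\Big\rfloor .
\]
Call $\delta$ \emph{admissible} if $D_\delta\ge\max\{\delta,32\}$. The value $\delta=1$ is admissible, and at most $L$ values are.

Let $\delta$ be admissible, and take the parameters of Table~\ref{tbl:parameters} with $D=D_\delta$. Since $8D+4\le L/2$, we have $\ell\le\log L$. So (P1) gives
\begin{equation}\label{eq:order}
\log v(H(\delta,D))\le18a\delta=1800\delta^2D\ell\le L/5.
\end{equation}
In the other direction, $D^3\ge\delta^2D\ge L/(2\cdot10^4\log L)\ge L^{3/4}$, and hence $\ell\ge\log D\ge\frac14\log L$. Therefore
\begin{equation}\label{eq:types}
\frac{aD}{2}=50\delta D^2\ell\ge\frac{L^2}{10^8\delta^3\log L}.
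\end{equation}

By~\eqref{eq:order}, the graphs $H(\delta,D_\delta)$ with $\delta$ admissible have at most $Ln^{1/5}$ vertices in total. Let $H_n$ be their disjoint union, together with a path that brings the number of vertices to $n$. Then $\Delta(H_n)=3$.

Now suppose that $G\longrightarrow(H_n^\sigma)_2$, where $\sigma(e)\le s$ for every edge $e$. Put $\Delta=\Delta(G)\ge3$ and $\delta=\lceil2s\log\Delta\rceil$. As $\delta\le3s\log\Delta$, it suffices to show that
\begin{equation}\label{eq:goal}
\log v(G)\ge\frac{L^2}{10^8\delta^3\log L}.
\end{equation}
If $\delta$ is not admissible, then $L/(10^4\delta^2\log L)<32\delta$. In this case the right-hand side of~\eqref{eq:goal} is less than $L$, and~\eqref{eq:goal} holds because $v(G)\ge n$.

So let $\delta$ be admissible, and assume that~\eqref{eq:goal} fails. Let $G'$ be the graph on $V(G)$ in which distinct vertices are adjacent if their distance in $G$ is at most $s$. Then $\Delta(G')\le\Delta^{s+1}\le2^\delta$, and $v(G')<2^{aD/2}$ by~\eqref{eq:types}. By Theorem~\ref{thm:split}, some set $Z$ splits $H=H(\delta,D_\delta)$ in $G'$. Color an edge of $G$ blue if it has an end in $Z$, and red otherwise.

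Every embedding $\phi$ of $H_n^\sigma$ in $G$ restricts to an embedding of $H$ in $G'$. Hence there are $x,y\in V(H)$ with $\phi(y)\in Z$ and $B_{G'}(\phi(x),1)\cap Z=\emptyset$. By (P1), the copy of $H_n^\sigma$ has an edge at $\phi(y)$ and an edge at $\phi(x)$. The first is blue and the second is red. Thus no copy is monochromatic, which contradicts $G\longrightarrow(H_n^\sigma)_2$. \qed

\section{Concluding remarks}

The size of $G$ enters the proof only through the union bounds in Lemmas~\ref{lem:beacons} and~\ref{lem:leaves}. The first is the main obstacle to a full answer to Question~\ref{q:main}. In a very large graph $G$, every choice of $W$ may have many beacons near some vertex. The beacons would then have to vary from one part of $G$ to another, and we do not know how to make such choices consistently.

\begin{remark}
Theorem~\ref{thm:split} counts types, so it also applies to arbitrarily large graphs with simple local structure. Fix $d$, and note that $8a\le\log n$ by~\eqref{eq:order}. The argument of Section~\ref{sec:proof} shows that a $2$-Ramsey graph for $H_n$ of maximum degree at most $d$ has $n^{\Omega(\log n/\log\log n)}$ different $\lfloor\log n\rfloor$-types. For example, it cannot be the strong product of a graph of polynomial size with a regular graph of girth more than $2\log n+1$, however large the second factor is.
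\end{remark}

\begin{remark}
If $Z$ splits $H$, then neither $Z$ nor its complement contains a copy of $H$. So Theorems~\ref{thm:main} and~\ref{thm:subd} also hold for $2$-colorings of the vertices of $G$. In particular, the vertex version of Question~\ref{q:main}, posed in~\cite{CM}, has a negative answer for graphs $G$ of polynomial size.
\end{remark}

\end{document}
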